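# Locally conformally Kähler manifolds with semipositive anticanonical bundle are Vaisman

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Barbaro and Otiman that every compact locally conformally Kähler (lcK) manifold with vanishing first Bott–Chern class admits a Vaisman metric. The conclusion holds more generally when the anticanonical bundle has a semipositively curved Hermitian metric, which may be singular provided its multiplier ideal is trivial. We also characterize Vaisman manifolds among lcK manifolds by the existence of a volume-preserving holomorphic flow with nonzero flux.

## 1. Introduction

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge2$. A Hermitian metric $\omega$ is *lcK* if $d\omega=\theta\wedge\omega$, where the *Lee form* $\theta$ is closed. As in [BO], we require that $\theta$ is not exact. The metric is *Vaisman* if $\theta$ is parallel. Following [To], $X$ is *Calabi–Yau* if $c_1^{BC}(X)=0$.

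Istrati [I2] developed the structure theory of Calabi–Yau Vaisman manifolds and noted that no other Calabi–Yau lcK manifolds were known. Barbaro and Otiman [BO] conjectured that there are none.

**Previous results.** The conjecture was proved in [BO] in the following cases:

- $X$ has an lcK metric that is both Chern–Ricci flat and Gauduchon;
- $X$ has an lcK metric with potential and $n\geq 3$;
- $X$ is a solvmanifold with a left-invariant lcK structure.

It was also checked there for the known families of examples. For surfaces it follows from the classification.

Two results are known under other curvature hypotheses. Gauduchon [Ga] proved that an lcK manifold whose Kähler cover is Ricci flat is Vaisman. Li [Li] proved that if an lcK metric has nonnegative Chern bisectional curvature, then either $X$ admits a Vaisman metric, or its universal cover is conformal to the product of an incomplete Kähler manifold with some $\mathbb C^k$, $k>0$.

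**New results.** A possibly singular Hermitian metric on $-K_X$ is the same thing as a measure $\mu$ which is locally $e^{-f}$ times Lebesgue measure. Its curvature is $i\partial\bar\partial f$. If $\mu=\eta^n$ for a Hermitian metric $\eta$, this is the Chern–Ricci form of $\eta$.

**Theorem A.** *Let $(X,\omega,\theta)$ be a compact lcK manifold. Suppose that $-K_X$ has a Hermitian metric whose local weights $f$ are plurisubharmonic, with $e^{-f}$ locally integrable. (Any smooth semipositive metric qualifies.) Then $X$ admits a Vaisman metric with Lee class $[\theta]$.*

No relation between $\omega$ and the metric on $-K_X$ is assumed. If $c_1^{BC}(X)=0$, then $-K_X$ has a smooth flat metric. So Theorem A proves the conjecture, and the main theorems of [I2] now apply to all Calabi–Yau lcK manifolds.

**Corollary 1.** *Every compact Calabi–Yau lcK manifold $X$ is Vaisman. Moreover:*

1. *every Lee class is the Lee class of a Chern–Ricci flat Vaisman metric;*
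2. *$K_X$ is holomorphically torsion;*
3. *a finite étale cover of $X$ is a principal elliptic orbibundle over the product of an abelian variety and a simply connected orbifold with trivial canonical divisor.*

The next consequence removes the product alternative from Li's theorem, under a much weaker hypothesis.

**Corollary 2.** *If a compact lcK manifold carries some Hermitian metric with nonnegative Chern–Ricci form, then it admits a Vaisman metric.*

The hypothesis of Theorem A is sharp in two respects.

- *Nefness of $-K_X$ is not enough.* Non-diagonal Hopf surfaces have nef tangent bundle [DPS], and they are lcK but not Vaisman [Be].
- *Integrability of $e^{-tf}$ for all $t<1$ is not enough.* Blow up the standard Hopf surface at a point of the smooth anticanonical divisor $\{z_1z_2=0\}$. The strict transform is a smooth anticanonical divisor $\{s=0\}$, and we take $f=\log|s|^2$. The blow-up is lcK [Tr]. It is not Vaisman, because its Euler characteristic is $1$.

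The known symmetry criteria for Vaisman metrics start from a holomorphic flow that is conformal or lies in a compact torus [KO, I1]. We show that preserving a volume form suffices. Call a probability measure on $X$ *admissible* if its density with respect to $\omega^n$ is bounded below by a positive constant and lies in $L^{1+\epsilon}$ for some $\epsilon>0$.

**Theorem B.** *A compact lcK manifold $(X,\omega,\theta)$ admits a Vaisman metric with Lee class $[\theta]$ if and only if there are a holomorphic vector field $V$ and an admissible measure $\mu$, invariant under the complex flow of $V$, such that*
$$\int_X\theta(V)\,\mu\neq0 .$$

**Outline.** Section 3 uses a family of elliptic operators to construct a nonzero divergence-free vector field which is a complex gradient on the Kähler cover. Semipositivity forces this field to be holomorphic. Section 4 estimates how its flow moves the conformal factor, and Section 5 deduces that the flux $\int\theta(V)\mu$ is nonzero. Sections 6 and 7 prove Theorem B, which completes Theorem A for smooth metrics. Section 8 treats singular metrics.

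## 2. Notation

Let $\tilde X$ be the universal cover, with deck group $\Gamma$. We identify objects on $X$ with their lifts. Write $\theta=-du$ on $\tilde X$. Then
$$\Omega=e^u\omega$$
is Kähler, and $u\circ\gamma=u+\ell(\gamma)$ for a nonzero homomorphism $\ell:\Gamma\to\mathbb R$.

A function or form $\beta$ on $\tilde X$ has *weight* $s\in\mathbb C$ if $e^{-su}\beta$ descends to $X$. Functions of weight $s$ are the sections of a flat holomorphic line bundle $L_s$.

For a smooth complex function $\phi$ on $\tilde X$, define the $(1,0)$-field $\nabla\phi$ by $\iota_{\nabla\phi}\Omega=i\bar\partial\phi$. We write $|V|^2_\Omega=-i\Omega(V,\bar V)$. A $(1,0)$-field $V$ on $X$ is *Hamiltonian* if
$$V=\nabla\phi\ \text{ on }\tilde X,\qquad |\phi|\le C(1+|u|)^Ne^u \tag{2.1}$$
for some $\phi$, $C$ and $N$. In that case $\bar V\phi=|V|_\Omega^2$.

Suppose that $V$ is holomorphic. Let $F_z$, $z\in\mathbb C$, denote its flow on $X$ and on $\tilde X$. The lifted flow commutes with $\Gamma$. Put
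$$c_z=u\circ F_z-u,\qquad \Omega_z=F_z^*\Omega,\qquad q_z=|V|^2_\Omega\circ F_z=e^{u+c_z}\,|V|^2_\omega\circ F_z .$$
Then $c_z$ is a function on $X$ with $dc_z=\theta-F_z^*\theta$, while $\Omega_z$ and $q_z$ have weight $1$.

If $B\subset\tilde X$ is a coordinate ball, the pullback of $\Omega$ under $(z,x)\mapsto F_zx$ has a smooth plurisubharmonic (psh) potential $\Psi$ on $\mathbb C\times B$. It satisfies $\Psi_{z\bar z}=q_z$ and $i\partial\bar\partial\,\Psi(z,\cdot)=\Omega_z$. Hence
$$\partial_z\partial_{\bar z}\Omega_z=i\partial\bar\partial q_z. \tag{2.2}$$

We write $D_r=\{|z|<r\}\subset\mathbb C$ and $dA$ for Lebesgue measure on $\mathbb C$. Constants $C$ may change from line to line.

## 3. Construction of a vector field

In this section $\mu$ is a smooth positive volume form with local weights $f$. Divergence is defined by $\mathcal L_W\mu=(\operatorname{div}W)\mu$. For a $(1,0)$-field, $\operatorname{div}W=\sum_j(\partial_jW^j-f_jW^j)$.

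**Lemma 3.1.** *The set $\Sigma=\{s\in\mathbb C:H^0(X,L_s)\ne0\}$ is closed and discrete.*

*Proof.* The bundles $L_s$ form a holomorphic line bundle on $X\times\mathbb C$. By Grauert's semicontinuity theorem [GR, Ch. 10], $\Sigma$ is an analytic subset of $\mathbb C$. We must exclude $\Sigma=\mathbb C$.

If $\Sigma=\mathbb C$, there are nonzero holomorphic functions $\phi_\pm$ of weights $\pm1$. Their product is a nonzero constant. So $w=\log|\phi_+|$ is pluriharmonic, and $w-u$ descends to $X$. The metric $\eta=e^{-w}\Omega$ on $X$ satisfies $d\eta=-dw\wedge\eta$. By Stokes' theorem,
$$0=\int_X i\partial\bar\partial w\wedge\eta^{n-1}=(n-1)\int_X i\partial w\wedge\bar\partial w\wedge\eta^{n-1}.$$
Thus $w$ is constant, which contradicts $\ell\ne0$. ∎

**Proposition 3.2.** *There is a smooth Hamiltonian field $V\not\equiv0$ on $X$ with $\operatorname{div}V=0$.*

*Proof.* For $\zeta\in\mathbb C$ and $h\in C^\infty(X,\mathbb C)$ set
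$$W_\zeta h=e^{-\zeta u}\nabla\big(e^{(1+\zeta)u}h\big),$$
$$P_\zeta h=e^{-\zeta u}\operatorname{div}\nabla\big(e^{(1+\zeta)u}h\big)=\operatorname{div}(W_\zeta h)+\zeta\,du(W_\zeta h).$$
Both descend to $X$ and depend polynomially on $\zeta$. Up to lower order terms, $P_\zeta$ is a fixed nonzero multiple of the Laplacian of $\omega$. It is therefore Fredholm of index zero between the Sobolev spaces $H^{k+2}$ and $H^k$.

Suppose $\operatorname{Re}\zeta=-\frac12$, and put $\phi=e^{(1+\zeta)u}h$. The field $\bar\phi\,\nabla\phi=\bar h\,W_\zeta h$ descends to $X$, and
$$\operatorname{div}(\bar\phi\,\nabla\phi)=|\nabla\phi|_\Omega^2+\bar h\,P_\zeta h .$$
If $P_\zeta h=0$, integration shows that $\phi$ is holomorphic. By Lemma 3.1, $P_\zeta$ is thus invertible for some $\zeta$.

By the analytic Fredholm theorem, $h_\zeta=P_\zeta^{-1}(1)$ is a meromorphic function of $\zeta\in\mathbb C$ with values in each Sobolev space. In particular its Laurent coefficients at $0$ are smooth. The meromorphic family $W(\zeta)=W_\zeta h_\zeta$ satisfies
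$$\operatorname{div}W(\zeta)+\zeta\,du(W(\zeta))=1. \tag{3.1}$$
Integrating gives $\zeta\int_X du(W(\zeta))\,\mu=\mu(X)$. So $W(\zeta)$ has a pole at $0$, of some order $m\ge1$.

Let $V\not\equiv0$ be the coefficient of $\zeta^{-m}$ in $W(\zeta)$. The coefficient of $\zeta^{-m}$ in (3.1) gives $\operatorname{div}V=0$. The coefficient of $\zeta^{-m}$ in the identity
$$e^{\zeta u}W(\zeta)=\nabla\big(e^{(1+\zeta)u}h_\zeta\big)$$
gives $V=\nabla\phi$, where $\phi=e^u\sum_{j=0}^Nu^jg_j$ with $g_j\in C^\infty(X,\mathbb C)$. This $\phi$ satisfies (2.1). ∎

The next lemma is a form of the Bochner–Kodaira identity.

**Lemma 3.3.** *A smooth divergence-free Hamiltonian field $V$ satisfies*
$$\int_X|\bar\partial V|_\omega^2\,\mu=-\int_X\sum f_{j\bar k}V^j\overline{V^k}\,\mu. \tag{3.2}$$
*In particular, $V$ is holomorphic if $i\partial\bar\partial f\ge0$.*

*Proof.* The field $Y=\sum\overline{V^k}(\partial_{\bar k}V^j)\,\partial_j$ is globally defined on $X$. Direct differentiation gives
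$$\operatorname{div}Y=\bar V(\operatorname{div}V)+\sum\partial_{\bar k}V^j\,\overline{\partial_{\bar j}V^k}+\sum f_{j\bar k}V^j\overline{V^k}.$$
At the centre of normal coordinates for the Kähler metric $\Omega$, the matrix $\partial_{\bar k}V^j=\phi_{\bar j\bar k}$ is symmetric. So the middle term equals $|\bar\partial V|^2_\Omega$. This equals $|\bar\partial V|^2_\omega$, because the norm of a vector-valued $1$-form is conformally invariant. Now integrate over $X$. ∎

## 4. Exponential integrability along the flow

We need the pseudoeffectivity of the class of $\alpha=i\partial\bar\partial u$, which is a smooth form on $X$. This was conjectured by Ornea and Verbitsky and recently proved for all compact lcK manifolds by Gentili and Otiman [GO]; see also [PSY]. When there is a holomorphic vector field it has the following short independent proof.

**Lemma 4.1.** *If $X$ has a holomorphic vector field $V\not\equiv 0$, there is a quasi-psh function $\varphi$ on $X$ with $\alpha+i\partial\bar\partial\varphi\ge0$.*

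*Proof.* By Lamari's criterion [La, Lemme 3.3], it suffices to show that $\int\alpha\wedge\eta^{n-1}\ge0$ for every Gauduchon metric $\eta$. Suppose the integral is negative for some $\eta$, and let $\Delta=\operatorname{tr}_\eta i\partial\bar\partial$.

The image of $\Delta$ on $C^\infty(X,\mathbb R)$ consists of the functions of $\eta^n$-mean zero. After adding a function on $X$ to $u$, keeping $\Omega$ fixed, we may therefore assume that $\Delta u$ is a negative constant. Then there are $s\in(0,1)$ and $\kappa>0$ with
$$\Delta e^{su}\le-\kappa e^{su}. \tag{4.1}$$

Consider the Nevanlinna characteristic of the orbit of $x\in\tilde X$,
$$T(r,x)=\frac2\pi\int_{D_r}\log\frac r{|z|}\;q_z(x)\,dA(z)\ \ge 0 .$$
It has weight $1$ in $x$. By Jensen's formula, $\Psi(0,x)+T(|z|,x)$ is the average of $\Psi$ over rotations of $z$, so it is psh on $\mathbb C\times B$. For $\sigma\in\mathbb R$ put
$$E_\sigma(x)=\inf_{r>0}\big(e^\sigma T(r,x)-\log r\big).$$
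Kiselman's minimum principle [Ki] says that if a psh function of $(\tau,x)\in\mathbb C\times B$ is independent of $\operatorname{Im}\tau$, then its infimum over $\tau$ is psh or identically $-\infty$. Taking $z=e^\tau$, we find that $E_\sigma+e^\sigma\Psi(0,\cdot)$ is psh or identically $-\infty$ on $B$.

If $V(x)\ne0$, there is $\epsilon>0$ with $T(r,x)\ge\epsilon\log r$ for all $r$. Choosing $\gamma$ with $e^{\ell(\gamma)}\epsilon\ge1$, we get $E_0(\gamma x)\ge0$. Since $\tilde X$ is connected, $E_0$ is finite almost everywhere. In particular it is finite at some point where $u<0$.

The value $E_\sigma(x)$ depends only on $y=\sigma+u(x)$ and on the image of $x$ in $X$. It therefore defines an upper semicontinuous function $E$ on $(-\infty,0]\times X$. For each $r$ we have $E\le C(r)e^y-\log r$. So $E$ is bounded above, and $E\to-\infty$ uniformly as $y\to-\infty$.

It follows that $E-be^{sy}$ attains a finite maximum for every $b>0$. Since $E$ is finite somewhere in $\{y<0\}$, for large $b$ the maximum is attained at a pair $(\sigma,x)$ with $y<0$.

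Fix this $\sigma$. Up to an additive constant, the smooth function $be^{s(\sigma+u)}+e^\sigma\Psi(0,\cdot)$ touches a psh function from above at $x$. Its complex Hessian at $x$ is therefore nonnegative. Taking the $\eta$-trace and using (4.1),
$$0\le-b\kappa e^{sy}+Ce^y,$$
with $C$ independent of $b$. Since $y<0$ and $s<1$, this is false when $b\kappa>C$. ∎

**Proposition 4.2.** *Let $V\not\equiv0$ be a holomorphic field whose flow preserves an admissible measure $\mu$. Put $a=\int_X du(V)\,\mu$. There are $\delta\in(0,1]$ and $C$ such that*
$$\int_X\exp\big(\delta\,|c_z-2\operatorname{Re}(az)|\big)\,\mu\le C\qquad\text{for all }z\in\mathbb C. \tag{4.2}$$

*Proof.* Differentiating along the flow and using the invariance of $\mu$ gives $\int c_z\,\mu=2\operatorname{Re}(az)$.

Call a quasi-psh function $\psi$ *$\alpha$-psh* if $\alpha+i\partial\bar\partial\psi\ge0$. The Hörmander–Tian estimate ([Hö, §4.4], [Ti]) gives $\epsilon>0$ and $C$ with $\int e^{\epsilon(\sup\psi-\psi)}\omega^n\le C$ for all such $\psi$. By Hölder's inequality the same holds for $\mu$, with a smaller $\epsilon$. In particular $\sup\psi-\int\psi\,\mu$ is uniformly bounded. So for some $\delta\in(0,1]$,
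$$\int_X\exp\Big(2\delta\,\Big|\psi-\int\psi\,\mu\Big|\Big)\,\mu\le C\quad\text{for all $\alpha$-psh }\psi. \tag{4.3}$$

Take $\varphi$ from Lemma 4.1, with $\int\varphi\,\mu=0$. The function $(u+\varphi)\circ F_z$ is psh on $\tilde X$. Hence $\varphi_z=c_z+\varphi\circ F_z$ is $\alpha$-psh, and its mean is $2\operatorname{Re}(az)$. Write
$$c_z-2\operatorname{Re}(az)=\big(\varphi_z-2\operatorname{Re}(az)\big)-\varphi\circ F_z.$$
Now (4.2) follows from the Cauchy–Schwarz inequality, the invariance of $\mu$, and (4.3) applied to $\varphi_z$ and $\varphi$. ∎

## 5. Hamiltonian fields have nonzero flux

The first lemma uses the self-improvement of reverse Hölder inequalities, as in [IN].

**Lemma 5.1.** *Let $0<p<1$. If $g$ is a smooth complex function on $\overline{D_1}$ and $g_{\bar z}$ is real and nonnegative, then*
$$\Big(\int_{D_{1/4}}g_{\bar z}\,dA\Big)^p\le C_p\int_{D_1}|g|^p\,dA .$$

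*Proof.* Normalize $\int_{D_1}|g|^p=1$, and put $I(r)=\int_{D_r}|g|$. For $0<r<r'\le1$ choose a cutoff $\chi\ge0$ supported in $D_{r'}$, equal to $1$ on $D_r$, with $|d\chi|\le2/(r'-r)$. Since $\chi g_{\bar z}\ge0$ and $\int\chi g_{\bar z}=-\int\chi_{\bar z}\,g$,
$$\int_{D_r}g_{\bar z}\le\|(\chi g)_{\bar z}\|_{L^1}\le\frac{C\,I(r')}{r'-r}. \tag{5.1}$$
We have $\chi g=\frac1{\pi z}*(\chi g)_{\bar z}$ and $1/z\in L^{3/2}(D_2)$. Therefore $\|g\|_{L^{3/2}(D_r)}\le CI(r')/(r'-r)$.

Define $\lambda\in(0,1)$ by $\frac{2\lambda}3+\frac{1-\lambda}p=1$. Hölder's inequality gives
$$I(r)\le\Big(\frac{C\,I(r')}{r'-r}\Big)^\lambda .$$
Iterate this along $r_j=1-2^{-j-1}$. Since $I(1)<\infty$, we obtain
$$I(1/2)\le\prod_{j\ge0}(C2^j)^{\lambda^{j+1}}<\infty .$$
Finally apply (5.1) with $r=1/4$ and $r'=1/2$. ∎

**Proposition 5.2.** *Let $V\not\equiv0$ be a holomorphic Hamiltonian field whose flow preserves an admissible measure $\mu$. Then $\int_X\theta(V)\,\mu\ne0$.*

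*Proof.* Suppose not. Then (4.2) gives $\int e^{\delta|c_z|}\mu\le C$ for all $z$. Put $p=\delta/2$, and let $\mathcal D\subset\tilde X$ be a relatively compact Borel fundamental domain.

By (2.1), $|\phi\circ F_z|\le Ce^{2|c_z|}$ on $\mathcal D$. Hence
$$\int_{\mathcal D}|\phi\circ F_z|^p\,\mu\le C\qquad\text{for all }z. \tag{5.2}$$
On the other hand, invariance of $\mu$ and the Cauchy–Schwarz inequality give, for all $z$,
$$0<\Big(\int_X|V|_\omega^p\,\mu\Big)^2\le\int_X\big(|V|_\omega^{2p}\circ F_z\big)e^{pc_z}\mu\cdot\int_Xe^{-pc_z}\mu\le C\int_{\mathcal D}q_z^p\,\mu. \tag{5.3}$$

For $x\in\mathcal D$ and $R>0$ let $g(z)=\phi(F_{Rz}x)$. Since $\bar V\phi=|V|^2_\Omega$, we have $g_{\bar z}=R\,q_{Rz}(x)\ge0$. Lemma 5.1 and Hölder's inequality give
$$R^p\int_{D_{1/4}}q_{Rz}(x)^p\,dA\le C\int_{D_1}|\phi(F_{Rz}x)|^p\,dA .$$
Integrate over $x\in\mathcal D$. By (5.2) and (5.3), $R^p\le C$ for every $R>0$, which is absurd. ∎

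## 6. A derivative estimate

**Lemma 6.1.** *For every $A\ge1$ there are $r,C_A>0$ with the following property. Suppose that, for some $z\in\mathbb C$, $m\in\mathbb R$ and $\psi\in C^\infty(\tilde X)$,*
$$\Omega_z\le Ae^m\,\Omega+i\partial\bar\partial\psi,\qquad0\le\psi\le Ae^{m+u}. \tag{6.1}$$
*If $c_z(x)\ge m-A$, then $|dF_z|_\omega+|dc_z|_\omega\le C_A$ on the $\omega$-ball of radius $r$ about $x$.*

*Proof.* Let $B_t\subset\mathbb C^n$ be the ball of radius $t$ about $0$. Since $X$ is compact, each $p\in\tilde X$ is the centre of a chart $B_2$ in which $|u-u(p)|\le C$ and $\omega$ is uniformly equivalent to the Euclidean metric. We use these charts at $x$ and at $p=F_zx$. The metric $\Omega'=e^{-u(p)}\Omega$ is uniformly equivalent to the Euclidean metric in the chart at $p$.

Let $h:\overline{D_1}\to\tilde X$ be the restriction of $F_z$ to the unit disc in a complex line through the centre of the chart at $x$. Since $u(p)\ge u(x)+m-A$, (6.1) gives
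$$h^*\Omega'\le i\partial\bar\partial\psi',\qquad 0\le\psi'\le A',$$
where $A'$ depends only on $A$. Here $\psi'$ is $e^{-u(p)}\psi$ plus a multiple of the squared norm of the coordinate. By Jensen's formula,
$$\int_{D_t}h^*\Omega'\le\frac{\pi A'}{\log(1/t)}=:\varepsilon .$$
We fix $t=t(A)$ so small that $\varepsilon$ is below the uniform thresholds used next.

By the Cauchy–Schwarz inequality in polar coordinates, there is $t'\in(t/2,t)$ such that the loop $\Lambda=h(\partial D_{t'})$ has $\Omega'$-length at most $C\sqrt\varepsilon$.

Work in the chart at $p$. We claim that if $p'\in\overline{B_1}\cap h(D_{t'})$, then $\Lambda$ meets the Euclidean ball $B(p',\frac14)$. Otherwise $h$ is nonconstant and maps $D_{t'}\cap h^{-1}(B(p',\frac14))$ properly to that ball. Its image is then an analytic curve through the centre. By Lelong's inequality its area has a uniform positive lower bound, which is impossible for small $\varepsilon$.

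Applying the claim to $p'=0$ shows that $\Lambda$ meets $B_{1/4}$. Since $\Lambda$ is short, it lies in $B_{1/2}$. The claim then shows that $h(D_{t'})$ misses $\partial B_1$. By connectedness, $h(D_{t'})\subset B_1$.

The line was arbitrary, so $F_z(B_{t/2})\subset B_1$. Cauchy's estimates bound $dF_z$ on $B_{t/4}$, and $dc_z=\theta-F_z^*\theta$. ∎

## 7. Proof of Theorem B

On a Vaisman manifold the Lee and anti-Lee fields are holomorphic and Killing [Va]. So the $(1,0)$-part of the Lee field and the normalized Riemannian volume have the required properties. Note that for invariant $\mu$ the flux depends only on $[\theta]$.

Conversely, let $V$ and $\mu$ be given. Multiply $V$ by a complex constant so that $\int du(V)\,\mu=\frac12$. Then (4.2) reads
$$\int_Xe^{\delta|c_z-\operatorname{Re}z|}\,\mu\le C\qquad(z\in\mathbb C). \tag{7.1}$$
Write $z=t+iy$. The real field $\xi=V+\bar V$ generates $F_t$, and $J\xi$ generates $F_{iy}$. Put $M(t)=\max_Xc_t$.

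### Step 1. A potential dominating $\Omega_t$

Set
$$S(t)=\int_{-\pi}^\pi\cos\frac y2\;\Omega_{t+iy}\,dy,\qquad Q(t)=\int_{-\pi}^\pi\cos\frac y2\;q_{t+iy}\,dy .$$
By (2.2) and two integrations by parts in $y$,
$$S''-\tfrac14S=4i\partial\bar\partial Q-\tfrac12(\Omega_{t+i\pi}+\Omega_{t-i\pi})\le4i\partial\bar\partial Q .$$
Variation of constants gives, for $t\ge0$,
$$S(t)\le\cosh\tfrac t2\;S(0)+2\sinh\tfrac t2\;S'(0)+8\,i\partial\bar\partial\int_0^t\sinh\tfrac{t-s}2\;Q(s)\,ds .$$
The forms $S(0)$ and $S'(0)$ have weight $1$, so they are bounded by $C\Omega$. Also $S(0)\ge C^{-1}\Omega$, whence $S(t)=F_t^*S(0)\ge C^{-1}\Omega_t$. Finally $0\le Q(s)\le Ce^{u+M(s)}$. Therefore, for $t\geq 0$, there are smooth functions $\psi_t$ with
$$\Omega_t\le Ce^{t/2}\Omega+i\partial\bar\partial\psi_t,\qquad0\le\psi_t\le Ce^u\int_0^te^{(t-s)/2+M(s)}\,ds. \tag{7.2}$$

### Step 2. The bound $c_t\le t+C$ for $t\ge0$

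Let $N(t)=\max_{0\le s\le t}(M(s)-s)\ge0$. The integral in (7.2) is at most $2e^{t+N(t)}$. So (6.1) holds with $z=t$, $m=t+N(t)$ and a constant $A$ independent of $t$.

Suppose $t$ is a time with $M(t)-t=N(t)$, so that $m=M(t)$. Apply Lemma 6.1 at a maximum point of $c_t$. It shows that $c_t-t\ge N(t)-1$ on a ball of fixed radius. Such balls have $\mu$-measure bounded below, so (7.1) gives $N(t)\le C$.

Every value of $N$ is taken at such a time. Hence $N$ is bounded, and (6.1) holds with $z=m=t$ and a fixed $A$, for all $t\ge0$.

### Step 3. The real flow has compact closure

The functions $\rho_t=e^{c_t-t}$, $t\ge0$, are uniformly bounded. For each $\epsilon>0$, Lemma 6.1 bounds $dF_t$ and $d\rho_t$, uniformly in $t$, on a ball of fixed radius about every point where $\rho_t\ge\epsilon$. It follows that the family $(\rho_t)$ is equicontinuous.

Consequently every sequence $t_k\to\infty$ has a subsequence along which:

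- $\rho_{t_k}$ converges uniformly to a continuous function $\rho\ge0$;
- $F_{t_k}$ converges locally uniformly on $U=\{\rho>0\}$ to a holomorphic map $G:U\to X$.

By (7.1) and Fatou's lemma, $\int|\log\rho|\,\mu<\infty$. So $U$ is dense.

Moreover $dG$ is invertible somewhere. Otherwise, for a closed ball $B\subset U$, the $\omega^n$-volume of $F_{t_k}(B)$ would tend to $0$. This contradicts $\mu(F_{t_k}B)=\mu(B)>0$.

Choose such a sequence with $s_k=t_{k+1}-t_k\to\infty$. By the inverse function theorem, the maps $F_{-t_k}$ converge uniformly on some ball $B'\subset X$ to a local inverse of $G$. Hence
$$F_{s_k}=F_{t_{k+1}}\circ F_{-t_k}\longrightarrow\mathrm{id}\quad\text{on }B'.$$

Now extract a subsequence of $(s_k)$ as above, with limits $\rho'$ and $G':U'\to X$. Since $U'$ is dense, some component $U''$ of $U'$ meets $B'$. By the identity theorem, $G'=\mathrm{id}$ on $U''$. Therefore $dc_{s_k}=\theta-F_{s_k}^*\theta$ tends to $0$ locally uniformly on $U''$, and $\rho'$ is a positive constant there.

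By continuity $\rho'>0$ on $\overline{U''}$. So $U''$ is closed as well as open, and $U''=X$. Thus $F_{s_k}\to\mathrm{id}$ uniformly on $X$, although $s_k\to\infty$.

By the Bochner–Montgomery theorem, $\operatorname{Aut}(X)$ is a Lie group in the compact-open topology. A one-parameter subgroup of a Lie group either is a homeomorphism onto its image or has compact closure [HR, Theorem 9.1]. Hence the closure of $\{F_t:t\in\mathbb R\}$ is a compact torus $\mathbb T$.

### Step 4. A positive global potential

This step follows an idea from [OV] and [I1]. The $\mathbb T$-average of $\theta$ is cohomologous to $\theta$. After a conformal change we may therefore assume that $\theta$ is $\mathbb T$-invariant. The $\mathbb T$-average of $\omega$ is then lcK with the same Lee form, so we may assume that $\omega$ is invariant too. The flux is unchanged, so (7.1) and Lemma 6.1 apply to this new metric.

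Since $d(\theta(\xi))=\mathcal L_\xi\theta=0$, the function $du(\xi)$ is constant, equal to its mean $1$. Thus $V$ has no zeros, and $\Omega_{t+iy}=e^t\Omega_{iy}$. Equation (2.2) becomes
$$\partial_y^2\Omega_{iy}+\Omega_{iy}=4i\partial\bar\partial q_{iy}.$$
Multiply by $\sin y$ and integrate over $[0,\pi]$. This gives
$$\Omega+\Omega_{i\pi}=i\partial\bar\partial\Phi,\qquad\Phi=4\int_0^\pi\sin y\;q_{iy}\,dy .$$
The function $\Phi$ is smooth, positive and of weight $1$, and $i\partial\bar\partial\Phi\ge\Omega$.

### Step 5. The complex flow has compact closure

The function $\Phi\circ F_{iy}$ is psh and is comparable to $e^{u+c_{iy}}$, uniformly in $y$. Let $b_y=\max_Xe^{c_{iy}}$. The sub-mean value inequality at a maximum point of $c_{iy}$, together with (7.1), gives
$$b_y\le C\int_Xe^{c_{iy}}\mu\le C\,b_y^{1-\delta}\int_Xe^{\delta c_{iy}}\mu\le C\,b_y^{1-\delta}.$$
So $c_{iy}\le C$ for all $y\in\mathbb R$. Since $c_{iy}=-c_{-iy}\circ F_{iy}$, we get $|c_{iy}|\le C$. Furthermore
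$$\Omega_{iy}\le i\partial\bar\partial(\Phi\circ F_{iy}),\qquad0\le\Phi\circ F_{iy}\le Ce^u .$$
Lemma 6.1 with $m=0$ now bounds $dF_{iy}$ on all of $X$, uniformly in $y$. So the group $\{F_{iy}\}$ is equicontinuous, and it has compact closure in $\operatorname{Aut}(X)$. It commutes with $\mathbb T$. Hence the closure of $\{F_z:z\in\mathbb C\}$ is a compact torus $\mathbb T'$.

### Step 6. The Vaisman metric

Add a function on $X$ to $u$ so that $du$ is $\mathbb T'$-invariant. As in Step 4, $du(\xi)$ and $du(J\xi)$ are constant, so $du(V)=\frac12$.

Write $\Phi=e^uh$, with $h>0$ a function on $X$. The operator $h\mapsto e^{-u}i\partial\bar\partial(e^uh)$ is linear and depends only on $du$ and $J$, so it commutes with $\mathbb T'$. Replace $h$ by its $\mathbb T'$-average. Then $\Phi$ is still positive and strictly psh, and $V\Phi=\frac12\Phi$. The form
$$\omega'=\Phi^{-1}\,i\partial\bar\partial\Phi$$
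is a $\mathbb T'$-invariant lcK metric on $X$. Its Lee form $\theta'=-d\log\Phi$ lies in the class $[\theta]$.

Since $V$ is holomorphic,
$$\iota_V\omega'=\Phi^{-1}\,i\bar\partial(V\Phi)=\tfrac i2\,\bar\partial\log\Phi .$$
For the Riemannian metric $g'=\omega'(\cdot,J\cdot)$ this says $g'(\xi,\cdot)=-\frac12\theta'$. So the closed form $\theta'$ is dual to a Killing field, and is therefore parallel. ∎

## 8. Proof of Theorem A

Let $\mu$ be the measure defined by the metric on $-K_X$, normalized to have mass $1$. By Proposition 5.2 and Theorem B, it suffices to find a nonzero holomorphic Hamiltonian field whose flow preserves $\mu$, and to check that $\mu$ is admissible.

**The smooth case.** Here $\mu$ is clearly admissible. Proposition 3.2 gives a nonzero divergence-free Hamiltonian field $V$, which is holomorphic by Lemma 3.3. Since $\mathcal L_V\mu=\mathcal L_{\bar V}\mu=0$, its flow preserves $\mu$. This already proves Corollaries 1 and 2.

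**The singular case.** Write $\mu=e^{-\psi}\omega^n$ with $\psi$ quasi-psh. The density is bounded below. By the openness theorem [Bn, GZ], local integrability of $e^{-f}$ implies that of $e^{-(1+\epsilon)f}$ for some $\epsilon>0$. So $\mu$ is admissible.

Demailly's regularization theorem [De, Theorem 1.1] gives smooth functions $\psi_k$ decreasing to $\psi$ such that the curvature of $\mu_k=e^{-\psi_k}\omega^n$ is at least $-\lambda_k\omega$. Here the $\lambda_k\ge0$ are uniformly bounded functions that converge pointwise to a constant multiple of the Lelong number of $\psi$. In particular $\lambda_k\to0$ almost everywhere. Also $\mu_1\le\mu_k\le\mu$.

Let $V_k$ be given by Proposition 3.2 for $\mu_k$, normalized by $\int|V_k|_\omega^2\,\mu_k=1$. By (3.2),
$$\int_X|\bar\partial V_k|^2\mu_k\le\int_X\lambda_k|V_k|^2\mu_k\le C. \tag{8.1}$$
By the elliptic estimate for $\bar\partial$, the $V_k$ are bounded in $H^1$. After passing to a subsequence, they converge in $L^2$ and almost everywhere to a field $V$.

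*The densities of $|V_k|^2\mu_k$ are uniformly integrable.* For small $r$, cover $X$ by finitely many balls $B$ of radius $r$ in a fixed finite atlas, so that the doubled balls $2B$ overlap with multiplicity bounded independently of $r$.

Let $f_k$ be the local weight of $\mu_k$, and let $w$ be the coordinate centred at the centre of $B$. Then $f_k+C|w|^2$ is psh, with $C$ independent of $k$. Apply Hörmander's $L^2$ estimate [Hö, §4.4] to each component, with weight $f_k+C|w|^2+|w|^2/r^2$. It gives a field $Z$ on $2B$ with
$$\bar\partial Z=\bar\partial V_k,\qquad\int_{2B}|Z|^2\mu_k\le Cr^2\int_{2B}|\bar\partial V_k|^2\mu_k .$$
The field $V_k-Z$ is holomorphic and bounded in $L^2(2B,\mu_1)$. So it is bounded on $B$ by a constant depending on $r$ but not on $k$. Summing over the balls, we get for every Borel set $E\subset X$
$$\int_E|V_k|^2\mu_k\le Cr^2+C_r\,\mu(E),$$
with constants independent of $k$. This proves uniform integrability.

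*Passing to the limit.* Vitali's convergence theorem has three consequences.

1. We have $\int|V|^2\mu=1$, so $V\not\equiv0$.
2. The middle term of (8.1) tends to $0$, so $V$ is holomorphic.
3. For every smooth function $h$ we have $\int(Vh)\,\mu=\lim\int(V_kh)\,\mu_k=0$. So the flow of $V$ preserves $\mu$.

It remains to show that $V$ is Hamiltonian. The forms $\iota_{V_k}\Omega$ and $\iota_V\Omega$ are smooth $\bar\partial$-closed $(0,1)$-forms with values in $L_1$. Harmonic projection is continuous in $L^2$, so
$$[\iota_{V_k}\Omega]\to[\iota_V\Omega]\quad\text{in }H^{0,1}(X,L_1).$$
The classes of Hamiltonian fields form a linear subspace of this finite-dimensional space, hence a closed one. So there are a Hamiltonian field $V'$ and a smooth function $\phi'$ of weight $1$ with $V=V'+\nabla\phi'$. Since $|\phi'|\le Ce^u$, the field $V$ is Hamiltonian. ∎
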